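\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Isolated critical points on a surface]{A short proof of the
topological normal form of a function at an isolated critical point
on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near an isolated critical point that is not a local extremum, a smooth
function $f$ on a surface is topologically conjugate to $\re z^k$.
We give a short proof of this theorem. One integral formula yields a
function $g$ for which $f+ig$ is a finite covering of a punctured disk.
\end{abstract}

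\maketitle

Let $F$ be a smooth surface and let $x_0$ be an isolated critical point
of a smooth function $f:F\to\Real$. We say that $f$ is topologically
conjugate to $\re z^k$ near $x_0$ if $h'\circ f=\re h^k$, where $h$ is
a homeomorphism of a neighborhood of $x_0$ onto a neighborhood of
$0=h(x_0)$ in $\Complex$, and $h'$ is an increasing homeomorphism of
$\Real$.

The aim of this paper is to prove in a simpler way that such a
conjugation exists whenever $x_0$ is not a local extremum. This is the
theorem of Prishlyak \cite[Theorem 1.3]{P}, on which his classification
of functions on closed surfaces rests. It is also the case $p=1$ of an
earlier theorem of Church and Timourian \cite{CT} on open $C^3$ maps
$M^{p+1}\to N^p$. For local extrema see Dancer \cite{D}. The proof in
\cite{P} shows that the critical level is a cone, cuts the sectors
between its branches along gradient trajectories, straightens the
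pieces and glues the resulting maps. Hladysh and Prishlyak \cite{HP}
use the same scheme at boundary points, and the recent exposition
\cite{P2} refers to \cite{P} for the proof.

We construct instead the missing imaginary part of $h^k$, and then
extract the root. The ingredients have the following sources. Functions
that are topologically conjugate to $\re z^k$ near every point are
called pseudoharmonic; T\^oki \cite{T} characterized them topologically.
Imaginary parts for them were studied by Morse and Jenkins \cite{MJ} and
by Polulyakh \cite{Po}, but there the normal form is assumed. Our
imaginary part is a Lyapunov function for the Hamiltonian flow of $f$.
The existence of such functions near isolated invariant sets, and the
device of integrating along trajectories, are classical; see Wilson and
Yorke \cite{WY} and Conley \cite{C}, and compare Duistermaat and
H\"ormander \cite[\S 6.4]{DH}. The exclusion of closed level curves in
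Lemma \ref{exit} is the argument of \cite[Lemma 1.1]{P}. The last step
is the usual end of the proof of Sto\"{\i}low's theorem \cite{S}. No
result of these works is assumed below. Besides calculus and the basic
properties of flows, we use only the Jordan curve theorem and the
elementary theory of coverings.

Section 1 contains the construction of the imaginary part. The theorem
is deduced from it in Section 2, and Section 3 gives two examples. The
passage from the local theorem to the global classification
\cite[\S 2]{P} is not treated here.

\section{Construction of the imaginary part.}

Suppose that $x_0$ is not a local extremum. Choose a coordinate $z=x+iy$
centered at $x_0$, subtract $f(x_0)$, rescale the coordinate, and
multiply by a cut-off function equal to $1$ near the disk
$D=\{|z|\le1\}$. We may thus assume that $f:\Complex\to\Real$ has
compact support, that $f(0)=0$, and that $0$ is the only critical point
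in $D$. In particular, \emph{no point of $D$ is a local extremum of
$f$}.

The vector field $X=(-f_y,f_x)$ has compact support, so its flow
$\varphi_t$ is defined for all $t\in\Real$. This flow preserves $f$.
The derivative of a function $g$ along $X$,
$$Xg=f_xg_y-f_yg_x,$$
is the Jacobian of the map $f+ig$.

\begin{lem}\label{exit}
For every $z\in D\setminus\{0\}$ there is $t\in\Real$ with
$\varphi_t(z)\notin D$.
\end{lem}

\begin{proof}
The regular points of $f$ on the level through $z$ form a
1-dimensional submanifold $L$. The field $X$ is tangent to $L$ and does
not vanish on it. Hence the trajectories in $L$ are open in $L$, and so
they are its components. In particular, the trajectory $\gamma$ of $z$
is an embedded circle or line, and it is closed in $L$.

Suppose that $\gamma\subset D$. Then its closure $\overline\gamma$ is
compact and lies in $\gamma\cup\{0\}$. So $\overline\gamma$ is either a
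circle or the one-point compactification of a line. In both cases it is
a Jordan curve in $D$ on which $f$ is constant. The domain inside this
curve lies in $D$, and $f$ attains in it either its maximum or its
minimum over the closure of the domain. This gives a local extremum in
$D$, a contradiction.
\end{proof}

\begin{lem}\label{imag}
There is a $C^1$ function $g:\Complex\to\Real$ such that $g(0)=0$ and
$Xg>0$ on $D\setminus\{0\}$.
\end{lem}

\begin{proof}
Take a smooth function $\beta$ that is zero on $D$, positive outside
$D$, and constant for $|z|\ge2$. Put
\begin{equation}\label{formula}
g(z)=\int_0^\infty e^{-t^2}
\bigl(\beta(\varphi_t(z))-\beta(\varphi_{-t}(z))\bigr)\,dt .
\end{equation}
The flow fixes $0$, so $g(0)=0$. By Gronwall's inequality,
$\|d\varphi_t\|\le e^{C|t|}$ with $C=\max\|dX\|$. We may therefore
differentiate under the integral sign, and $g$ is of class $C^1$.

Fix $z\in D\setminus\{0\}$ and let
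$b(t)=\beta(\varphi_t(z))+\beta(\varphi_{-t}(z))$. We have $b(0)=0$ and
$X(\beta\circ\varphi_{\pm t})=\pm\frac{d}{dt}(\beta\circ\varphi_{\pm t})$.
Integration by parts gives
$$Xg(z)=\int_0^\infty e^{-t^2}b'(t)\,dt
=\int_0^\infty 2te^{-t^2}b(t)\,dt .$$
The function $b$ is continuous and nonnegative, and by Lemma \ref{exit}
it is positive for some $t>0$. Hence $Xg(z)>0$.
\end{proof}

\section{Local conjugation with the function $\re z^k$.}

Let $\Phi=f+ig$, with $g$ as in Lemma \ref{imag}. Then $\Phi(0)=0$, and
the Jacobian of $\Phi$ is positive on $D\setminus\{0\}$.

\begin{lem}\label{zero}
The origin is an isolated zero of $\Phi$.
\end{lem}

\begin{proof}
Consider the 1-dimensional manifold $Z=\{z: 0<|z|<1,\ f(z)=0\}$. Its
components are maximal arcs of trajectories in the open unit disk. The
function $g$ increases strictly along each of them, so each contains at
most one zero of $\Phi$.

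By Lemma \ref{exit}, a component that meets the disk $\{|z|<1/2\}$ also
meets the compact set $Z\cap\{|z|=1/2\}$. Only finitely many components
do so, because they are disjoint and open in $Z$. Thus $\Phi$ has
finitely many zeros in $\{|z|<1/2\}$.
\end{proof}

\begin{thm}\label{main}
Let $x_0$ be an isolated critical point of a smooth function $f$ on a
surface, and suppose that it is not a local extremum. Then there are an
integer $k\ge1$ and a homeomorphism $h$ of a neighborhood $U$ of $x_0$
onto an open disk centered at $0=h(x_0)$ such that
$$f=f(x_0)+\re h^k\quad\text{on } U.$$
\end{thm}

\begin{proof}
We keep the normalization of Section 1. By Lemma \ref{zero} there is
$r\in(0,1)$ such that $\Phi(z)\ne0$ for $0<|z|\le r$. Let
$\eps=\min_{|z|=r}|\Phi(z)|>0$, and let $U$ be the component of $0$ in
the open set
$$\{z: |z|<r,\ |\Phi(z)|<\eps\}.$$
Then $|\Phi|=\eps$ on $\partial U$, and $U\setminus\{0\}$ is connected.
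By the inverse function theorem, the map
$$\Phi:U\setminus\{0\}\to\{w: 0<|w|<\eps\}$$
is a local homeomorphism. It is proper: a compact subset $K$ of the
punctured disk misses both $\Phi(0)$ and $\Phi(\partial U)$, so its
preimage is the compact set $\overline U\cap\Phi^{-1}(K)$.

A proper local homeomorphism between connected surfaces is a covering
with a finite number $k\ge1$ of sheets. The fundamental group
$\mathbb Z$ of the punctured disk has only one subgroup of index $k$, so
our covering is isomorphic to $\zeta\mapsto\zeta^k$. That is, there is a
homeomorphism
$$h:U\setminus\{0\}\to\{\zeta: 0<|\zeta|<\eps^{1/k}\}
\quad\text{with}\quad h^k=\Phi .$$
Put $h(0)=0$. Since $|h|=|\Phi|^{1/k}$, the map $h$ is continuous at
$0$. So is its inverse, because $0$ is the only zero of $\Phi$ in the
compact set $\overline U$. Finally, $f=\re\Phi=\re h^k$.
\end{proof}

The conic structure of the critical level, which is the starting point
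in \cite{P}, now comes as a consequence.

\begin{cor}\label{cone}
The level of $f$ through $x_0$ meets $U$ in $2k$ arcs that start at
$x_0$ and are otherwise disjoint.
\end{cor}

\begin{proof}
The homeomorphism $h$ carries this set onto the $2k$ radii on which
$\re\zeta^k=0$.
\end{proof}

\begin{rem}
The proof uses only that $X$ is of class $C^1$, so the theorem holds for
functions of class $C^2$. It also shows that $h$ is a $C^1$
diffeomorphism away from $x_0$, since there it is locally a branch of
$\Phi^{1/k}$.
\end{rem}

\section{Examples.}

Any function $g$ with the properties of Lemma \ref{imag} can be used in
Section 2 in place of \eqref{formula}.

For $f=x^3+y^3$ we may take $g=y-x$, since then $Xg=3x^2+3y^2$. The
critical level is a line, so $k=1$ and $h=x^3+y^3+i(y-x)$. Here the
gradient trajectories that tend to the origin in forward time fill a
whole quadrant. A proof by the gradient flow has to treat such regions
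separately (they are the curvilinear triangles of \cite{P}). They play
no role above.

For $f=x^2-y^4$ we may take $g=xy$, since then $Xg=2x^2+4y^4$. The
critical level consists of the parabolas $x=\pm y^2$, so $k=2$ and $h$
is a square root of $x^2-y^4+ixy$. The parabolas are tangent, whereas
the two lines $\re z^2=0$ are transversal. Hence the homeomorphism in
Theorem \ref{main} cannot in general be a diffeomorphism at $x_0$.

\end{document}
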